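\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short proof of the convergence of the\\
Bregman divergence based em algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hayashi's theorem on the global convergence of the
em algorithm for a Bregman divergence, including its explicit error bounds and
the speed $o(1/t)$.
The proof starts from the definition of the divergence, and uses no Legendre
transform, no Hesse matrix, and no change of coordinates.
We subtract from the convex potential its tangent plane at a point of the mixture
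subfamily, and regard the result as a height.
Then, each m-step lowers the height by at least the new value of the objective
function, and each e-step raises it by at most the value at the chosen point.
The theorem follows because the height is bounded below.
In addition, the same argument gives the exponential convergence, and removes one
of the two error terms from the known bound for an approximated m-step.
\end{abstract}

\section{Introduction}\label{S1}
The em algorithm minimizes the divergence between a mixture family and an
exponential family by projecting to the two families in turn \cite{Amari}.
It is a basic method in machine learning, and it can be formulated for any Bregman
divergence \cite{Fujimoto}.
Its counterpart in information theory is the Arimoto--Blahut algorithm
\cite{Arimoto,Blahut}.

In general, the em algorithm may stop at a local minimum.
Hayashi \cite[Theorem 2]{Hayashi} showed that this does not happen when the
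projection to the exponential family does not increase the divergence.
In this case, the error after $t-1$ iterations is at most $K/(t-1)$ with an explicit
constant $K$, and it is $o(1/t)$.
This theorem is the basis of his algorithms for classical and quantum rate
distortion.
Its proof rests on the dually flat geometry of \cite{AN}.
That is, the paper \cite{Hayashi} introduces the Legendre transform, derives the
Pythagorean theorem in coordinates adapted to the subfamilies, and characterizes
the two projections by a Taylor expansion and by differentiation in the mixture
parameter.

Two other routes to estimates of this kind are known.
The first goes back to Csisz\'ar and Tusn\'ady \cite{CT}, who derived the convergence
of alternating minimization from the five-point property; see also \cite{Byrne}.
The paper \cite[Theorem 2.3]{LA} obtains the speed $O(1/t)$ from this property in a
few lines.
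However, the property is a hypothesis there, and its verification for the em
algorithm is the geometric part of the problem.
The second route identifies iterations of this type with mirror descent or a Bregman
proximal method \cite{KKS,FFS,HSF}; see \cite{LH} for a recent study of this
identification.
For the present problem, one then has to pass to the mixture parameter, check
convexity properties of the objective function, and invoke a convergence theorem of
convex optimization.

In this paper, we replace the geometric preparation by a normalization of the
potential $F$.
We choose a point $\xi$ of the mixture family, and subtract from $F$ its tangent plane
at $\xi$.
The resulting function $h\ge0$ defines the same divergence as $F$.
After this normalization, the m-step is simply the minimization of $h$ on an affine
set, and so is the projection of $\xi$ to the exponential family.
At such a minimum, the gradient term in the definition of the divergence vanishes.
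Hence, the divergences that we have to compare become differences of values of $h$,
and it suffices to record how much $h$ falls and rises along the iteration.
The whole proof consists of Lemma \ref{L1} and Appendix \ref{A1}.
It uses no cited result, and needs only one derivative of $F$.

The simplification concerns the geometric part, and the individual ingredients are
classical.
The invariance of a Bregman divergence under affine changes of the potential is
standard \cite{Banerjee}.
Lemma \ref{L1} is the form that the Pythagorean theorem \cite{AN}, a case of the
three-point identity \cite{ChenTeboulle}, takes after the normalization.
The inequality that we reach for one iteration is the one used in
\cite[Appendix C]{Hayashi}, and the idea of summing such an inequality is found in
\cite{Arimoto,CT}.
What we remove is the dual description of the space, together with the separate theory
of the projection to a mixture family.

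We proceed in the following order.
Section \ref{S2} gives the definitions and the normalization.
Section \ref{S3} treats probability distributions and quantum states.
Section \ref{S4} states the convergence theorem and two variants, whose proofs are in
the appendices.
Section \ref{S5} recovers the application to rate distortion.

\section{Bregman divergence and normalized potential}\label{S2}
\subsection{Exponential and mixture subfamilies}
Throughout, $F$ is a differentiable strictly convex function on an open convex set
$\Theta\subset\mathbb{R}^d$.
With the order of arguments used in \cite{Hayashi}, its Bregman divergence is
\begin{align}
D(\theta\|\theta'):=\langle\nabla F(\theta),\theta-\theta'\rangle-F(\theta)+F(\theta').
\label{def}
\end{align}
By strict convexity, $D(\theta\|\theta')>0$ for $\theta\neq\theta'$.

An {\it exponential subfamily} is a set $\cS=(\theta_0+L)\cap\Theta$, where
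$\theta_0\in\Theta$ and $L$ is a linear subspace, called the direction of $\cS$.
A {\it mixture subfamily} is a nonempty set
\begin{align}
\cM=\{\theta\in\Theta\mid\langle\nabla F(\theta),u_j\rangle=a_j
\hbox{ for }j=1,\ldots,m\}.
\end{align}
We write $N$ for the span of $u_1,\ldots,u_m$.
Then, for any $\xi\in\cM$,
\begin{align}
\cM=\{\theta\in\Theta\mid\nabla F(\theta)-\nabla F(\xi)\perp N\}.\label{mix}
\end{align}

\subsection{Normalized potential}
For $\xi\in\Theta$, the function $h:=D(\xi\|\,\cdot\,)$ is $F$ minus its tangent plane
at $\xi$.
In particular, $h$ is convex and $\nabla h=\nabla F-\nabla F(\xi)$.

\begin{lemma}\label{L1}
Let $\cS$ be an exponential subfamily with direction $L$.
A point $\theta\in\cS$ minimizes $h$ on $\cS$ if and only if $\nabla h(\theta)\perp L$.
In this case,
\begin{align}
D(\theta\|\theta')=h(\theta')-h(\theta)\quad\hbox{for all }\theta'\in\cS.\label{key}
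\end{align}
In particular, the minimizer is unique.
\end{lemma}
\begin{IEEEproof}
The minimizers of a differentiable convex function on a relatively open convex set
are its critical points.
Next, an affine function contributes nothing to \eqref{def}, so we may replace $F$ by
$h$ there.
Then, the inner product vanishes because $\theta-\theta'\in L$.
\end{IEEEproof}

The existence of these minimizers is our standing assumption.
\begin{description}
\item[(B0)]
For every $\xi\in\Theta$, the function $D(\xi\|\,\cdot\,)$ attains its minimum on every
exponential subfamily.
\end{description}

\begin{remark}
The condition called (B0) in \cite{Hayashi} implies ours.
Indeed, its part (E4) says, for each subspace $L$ with $0<\dim L<d$, that all
nonempty level sets of $\theta\mapsto\langle\nabla F(\theta),\,\cdot\,\rangle|_L$ meet
the same translates of $L$.
The level set through $\theta_0$ meets $\theta_0+L$.
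Hence, so does the level set through $\xi$, and a common point is a minimizer by
Lemma \ref{L1}.
The cases $\dim L=0,d$ are trivial.
\end{remark}

\section{Examples: Classical and quantum systems}\label{S3}
In the systems used for information theory, $F$ is defined on the whole space.
Then, Condition (B0) follows from a standard coercivity argument, which takes the
place of \cite[Lemmas 11--15]{Hayashi}.

\begin{lemma}\label{L2}
Condition (B0) holds when $\Theta=\mathbb{R}^d$.
\end{lemma}
\begin{IEEEproof}
The function $h=D(\xi\|\,\cdot\,)$ vanishes at $\xi$, and has a minimum $c>0$ on the
unit sphere around $\xi$.
By convexity, $h(\theta)\ge c\|\theta-\xi\|$ outside this sphere.
Hence, $h$ attains its minimum on every nonempty closed set.
\end{IEEEproof}

\begin{example}\label{Ex}
Let $X_1,\ldots,X_d$ be a basis of the traceless Hermitian matrices of a given size,
and put $F(\theta):=\log\Tr\exp(\sum_j\theta^jX_j)$ for $\theta\in\mathbb{R}^d$.
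Then, $\rho_\theta:=\exp(\sum_j\theta^jX_j-F(\theta)I)$ runs over the density matrices
of full rank, $\partial_jF(\theta)=\Tr\rho_\theta X_j$, and $D(\theta\|\theta')$ is the
relative entropy $\Tr\rho_\theta(\log\rho_\theta-\log\rho_{\theta'})$ \cite{AN}.
Using only diagonal matrices, we obtain the probability distributions with full support
and the Kullback--Leibler divergence.
\end{example}

\section{em-algorithm}\label{S4}
\subsection{Algorithm and global convergence}
We fix an exponential subfamily $\cE$ and a mixture subfamily $\cM$, and assume (B0).
The $e$-projection, the objective function, and its infimum are
\begin{align}
\Gamma(\theta):=\argmin_{\theta'\in\cE}D(\theta\|\theta'),\qquad
f(\theta):=D(\theta\|\Gamma(\theta)),\qquad
C_{\inf}:=\inf_{\theta\in\cM}f(\theta).
\end{align}
When the infimum is attained, we denote a minimizer by $\theta^*$, and put
$\theta_*:=\Gamma(\theta^*)$.

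Algorithm \ref{Al1} is the em algorithm.
The two forms of its m-step are those of \cite[Algorithms 1 and 2]{Hayashi}.
We do not assume that they are well defined or that they agree, since both facts come
out of the proof.
We denote the error by $\delta_t:=f(\theta^{(t)})-C_{\inf}$ for $t\ge2$.

\begin{algorithm}
\caption{em-algorithm}\label{Al1}
\begin{algorithmic}
\STATE Take any $\theta_{(1)}\in\cE$.
\FOR{$t=1,2,\ldots$}
\STATE {\bf m-step:}\quad
(First form) Put $\theta^{(t+1)}:=\argmin_{\theta\in\cM}D(\theta\|\theta_{(t)})$.\\
(Second form) Put $\theta^{(t+1)}:=\theta_{(t)}+\sum_j\tau^ju_j\in\Theta$, where $\tau$
minimizes
\begin{align}
F\Big(\theta_{(t)}+\sum_{j=1}^m\tau^ju_j\Big)-\sum_{j=1}^m\tau^ja_j.\label{tau}
\end{align}
\STATE {\bf e-step:}\quad Put $\theta_{(t+1)}:=\Gamma(\theta^{(t+1)})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The condition for global convergence in \cite{Hayashi} is the following.
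\begin{description}
\item[(B1$\cM$)]\quad
$D(\Gamma(\theta)\|\Gamma(\theta'))\le D(\theta\|\theta')$ for all
$\theta,\theta'\in\cM$.
\end{description}
To state all the bounds at once, we let $K$ be any one of the four quantities
\begin{align}
\sup_{\theta\in\cE}D(\theta\|\theta_{(1)}),\qquad
\sup_{\theta\in\cM}D(\theta\|\theta_{(1)}),\qquad
D(\theta_*\|\theta_{(1)}),\qquad
D(\theta^*\|\theta_{(1)}),\label{K}
\end{align}
where the last two are allowed when $\theta^*$ exists.

\begin{theorem}[{cf.\ \cite[Theorem 2]{Hayashi}}]\label{T1}
Under (B0), the two forms of Algorithm \ref{Al1} are well defined and produce the same
sequence.
If (B1$\cM$) also holds and $K<\infty$, then
\begin{align}
\delta_t\le\frac{K}{t-1}\quad\hbox{for all }t\ge2,
\qquad\hbox{and}\qquad
\delta_t=o\Big(\frac1t\Big).\label{main}
\end{align}
In particular, $\delta_t\le\epsilon$ as soon as $t-1\ge K/\epsilon$.
\end{theorem}

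Appendix \ref{A1} proves this theorem by following the height $h=D(\xi\|\,\cdot\,)$ for
a point $\xi\in\cM$.
The m-step lowers it by exactly $D(\theta^{(t+1)}\|\theta_{(t)})$, and the e-step
raises it by at most $f(\xi)$.

\subsection{Exponential convergence}
The next condition asks for a strict contraction towards the minimizer.
\begin{description}
\item[(B1+)]\quad
A minimizer $\theta^*$ exists, and there is $\beta\in(0,1)$ such that
$D(\theta_*\|\Gamma(\theta))\le\beta D(\theta^*\|\theta)$
whenever $\theta$ is obtained from a point of $\cE$ by an m-step and
$D(\theta^*\|\theta)\le D(\theta_*\|\theta_{(1)})$.
\end{description}

\begin{theorem}[{cf.\ \cite[Theorem 3]{Hayashi}}]\label{T2}
Under (B0) and (B1+), Algorithm \ref{Al1} satisfies
$\delta_t\le\beta^{t-2}D(\theta_*\|\theta_{(1)})$ for all $t\ge2$.
\end{theorem}

Appendix \ref{A2} derives this bound from the same height, with $\xi=\theta^*$.

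\subsection{Approximated m-step}
When \eqref{tau} is minimized only approximately, the resulting point need not lie in
$\cM$, and it has to be accompanied by a nearby point of $\cM$.
This leads to Algorithm \ref{Al2}, for which we use the following condition.
\begin{description}
\item[(B1)]
The inequality in (B1$\cM$) holds for all $\theta,\theta'\in\Theta$.
\end{description}

\begin{algorithm}
\caption{em-algorithm with approximated m-step}\label{Al2}
\begin{algorithmic}
\STATE Take any $\theta_{(1)}\in\cE$, an integer $t_1\ge2$, and a tolerance
$\epsilon_2\ge0$.
\FOR{$t=1,\ldots,t_1-1$}
\STATE {\bf m-step:}\quad
Find $\bar\theta^{(t+1)}\in(\theta_{(t)}+N)\cap\Theta$ and $\theta^{(t+1)}\in\cM$ with
$D(\theta^{(t+1)}\|\bar\theta^{(t+1)})\le\epsilon_2$.
\STATE {\bf e-step:}\quad Put $\theta_{(t+1)}:=\Gamma(\bar\theta^{(t+1)})$.
\ENDFOR
\STATE {\bf final step:}\quad
Return $\theta^{(t_2)}$, where $t_2\in\{2,\ldots,t_1\}$ minimizes
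$c_t:=D(\theta^{(t)}\|\theta_{(t-1)})-D(\theta^{(t)}\|\bar\theta^{(t)})$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{T3}
Under (B0) and (B1), the output of Algorithm \ref{Al2} satisfies
\begin{align}
f(\theta^{(t_2)})-C_{\inf}\le\frac{K}{t_1-1}+\epsilon_2.\label{approx}
\end{align}
\end{theorem}

Appendix \ref{A3} contains the proof.
Algorithm \ref{Al2} is \cite[Algorithm 4]{Hayashi} without the requirement that
$\bar\theta^{(t+1)}$ minimize \eqref{tau} within a further tolerance $\epsilon_1$.
The bound of \cite[Theorem 5]{Hayashi} is \eqref{approx} with
$K=D(\theta_*\|\theta_{(1)})$ and with an additional term $\epsilon_1$.
Thus, neither this requirement nor this term is needed.

\section{Application to classical and quantum rate distortion}\label{S5}
We recall from \cite{Hayashi} how Theorem \ref{T1} is used.
We apply Example \ref{Ex} to a bipartite system $\mathcal{H}_R\otimes\mathcal{H}_B$,
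and identify $\theta$ with $\rho_\theta$.
Given a state $\rho_R$ of full rank, a Hermitian matrix $\Delta$, and a distortion
level $D_0$, we consider the following sets of states of full rank:
\begin{align}
\cM:=\{\omega\mid\Tr_B\omega=\rho_R,\ \Tr\Delta\omega=D_0\},\qquad
\cE:=\{\rho_R\otimes\sigma_B\}.
\end{align}
We assume that $\cM$ is nonempty.
Here, $\Gamma(\omega)=\rho_R\otimes\Tr_R\omega$, so that $f$ is the mutual information
on $\cM$.
Its minimization is the entanglement-assisted rate distortion problem \cite{DHW} with
the distortion fixed to $D_0$.

Condition (B0) holds by Lemma \ref{L2}.
Condition (B1) holds because the partial trace does not increase the relative entropy
\cite{Lindblad}.
When the initial state on $\mathcal{H}_B$ is completely mixed, the first quantity in
\eqref{K} is $\log\dim\mathcal{H}_B$.
Therefore, the error is at most $(\log\dim\mathcal{H}_B)/(t-1)$, and it is $o(1/t)$.
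The restriction to diagonal matrices gives the same result for classical rate
distortion.

\section{Conclusion}
We have proved the convergence theorem for the em algorithm by normalizing the
potential at a point of the mixture subfamily.
After this normalization, one elementary identity describes both steps of the
algorithm, and the mixture parameter is never used as a coordinate.
The same identity has given the exponential convergence and a sharper bound for an
approximated m-step.
We have not considered the other variants in \cite{Hayashi}, namely an approximation
inside $\cM$ and closed convex mixture subfamilies.
It would be interesting to know whether the normalization also shortens their analysis.

\appendices

\section{Proof of Theorem \ref{T1}}\label{A1}
We take any $\xi\in\cM$, and put $h:=D(\xi\|\,\cdot\,)$.

\noindent{\bf Step 1:}\quad
This step computes the fall of $h$ in the m-step.
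Up to an additive constant, \eqref{tau} is the function $h$ on
$(\theta_{(t)}+N)\cap\Theta$.
Hence, by (B0) and Lemma \ref{L1}, the second form of the m-step defines a unique point
$\theta^{(t+1)}$.
This point lies in $\cM$ by \eqref{mix}, and \eqref{key} gives
\begin{align}
D(\theta^{(t+1)}\|\theta_{(t)})=h(\theta_{(t)})-h(\theta^{(t+1)}).\label{down}
\end{align}
The right hand side is smaller than $h(\theta_{(t)})=D(\xi\|\theta_{(t)})$ unless
$\xi=\theta^{(t+1)}$.
Since $\xi\in\cM$ is arbitrary and does not appear in \eqref{tau}, the first form
defines the same point.

\noindent{\bf Step 2:}\quad
This step bounds the rise of $h$ in the e-step.
By definition, the minimum of $h$ on $\cE$ is $f(\xi)$, and it is attained at
$\Gamma(\xi)$.
Hence,
\begin{align}
h(\theta_{(t+1)})-f(\xi)
\stackrel{(a)}{=}D(\Gamma(\xi)\|\Gamma(\theta^{(t+1)}))
\stackrel{(b)}{\le}h(\theta^{(t+1)}),\label{up}
\end{align}
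where $(a)$ is \eqref{key} and $(b)$ is (B1$\cM$).

\noindent{\bf Step 3:}\quad
This step adds up the falls and the rises.
Since $f(\theta^{(t+1)})\le D(\theta^{(t+1)}\|\theta_{(t)})$, the relations
\eqref{down} and \eqref{up} give
$f(\theta^{(t+1)})-f(\xi)\le h(\theta_{(t)})-h(\theta_{(t+1)})$.
We sum this inequality and use $h\ge f(\xi)$ on $\cE$ to obtain
\begin{align}
\sum_{s=2}^t\big(f(\theta^{(s)})-f(\xi)\big)\le h(\theta_{(1)})-f(\xi).\label{sum}
\end{align}
The right hand side is at most $D(\xi\|\theta_{(1)})$, and it equals
$D(\Gamma(\xi)\|\theta_{(1)})$ by \eqref{key}.
We let $f(\xi)\to C_{\inf}$ for the first two choices of $K$, and take $\xi=\theta^*$
for the last two.
In each case, we get $\sum_{s\ge2}\delta_s\le K$.

The errors $\delta_t\ge0$ do not increase, because
$f(\theta^{(t+1)})\le D(\theta^{(t+1)}\|\theta_{(t)})
\le D(\theta^{(t)}\|\theta_{(t)})=f(\theta^{(t)})$.
Thus, as in the classical argument for series with monotone terms,
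\begin{align}
(t-r)\,\delta_t\le\sum_{s>r}\delta_s\qquad(1\le r<t).
\end{align}
The choice $r=1$ gives $\delta_t\le K/(t-1)$, and the choice $r=\lfloor t/2\rfloor$
gives $t\delta_t\to0$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{T2}}\label{A2}
We take $\xi=\theta^*$, and put $r_t:=h(\theta_{(t)})-C_{\inf}$, which equals
$D(\theta_*\|\theta_{(t)})$ by \eqref{key}.
The relation \eqref{down}, which needs only (B0), gives
\begin{align}
\delta_{t+1}+D(\theta^*\|\theta^{(t+1)})\le r_t,
\end{align}
and both terms on the left are nonnegative.
Hence, if $r_t\le r_1$, then (B1+) applies to $\theta^{(t+1)}$ and yields
$r_{t+1}\le\beta D(\theta^*\|\theta^{(t+1)})\le\beta r_t$.
By induction, $\delta_{t+1}\le r_t\le\beta^{t-1}r_1$ for all $t\ge1$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{T3}}\label{A3}
We again take $\xi\in\cM$ and $h=D(\xi\|\,\cdot\,)$.
Writing \eqref{def} with $h$ in place of $F$, we have
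\begin{align}
c_{t+1}=\langle\nabla h(\theta^{(t+1)}),\bar\theta^{(t+1)}-\theta_{(t)}\rangle
+h(\theta_{(t)})-h(\bar\theta^{(t+1)})
=h(\theta_{(t)})-h(\bar\theta^{(t+1)}),
\end{align}
where the inner product vanishes by \eqref{mix}.
That is, $c_{t+1}$ is exactly the fall of $h$ in the approximated m-step.
By (B1), the relation \eqref{up} holds with $\bar\theta^{(t+1)}$ in place of
$\theta^{(t+1)}$.
Therefore, \eqref{sum} holds for $t=t_1$ with $c_s$ in place of $f(\theta^{(s)})$, and
the same choices of $\xi$ give $(t_1-1)(c_{t_2}-C_{\inf})\le K$.
Finally,
$f(\theta^{(t_2)})\le D(\theta^{(t_2)}\|\theta_{(t_2-1)})\le c_{t_2}+\epsilon_2$,
which proves \eqref{approx}.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Amari}
S. Amari, ``Information geometry of the EM and em algorithms for neural networks,''
{\it Neural Networks}, vol. 8, no. 9, pp. 1379--1408, 1995.

\bibitem{Fujimoto}
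Y. Fujimoto and N. Murata, ``A modified EM algorithm for mixture models based on
Bregman divergence,'' {\it Ann. Inst. Statist. Math.}, vol. 59, pp. 3--25, 2007.

\bibitem{Arimoto}
S. Arimoto, ``An algorithm for computing the capacity of arbitrary discrete memoryless
channels,'' {\it IEEE Trans. Inf. Theory}, vol. 18, no. 1, pp. 14--20, 1972.

\bibitem{Blahut}
R. E. Blahut, ``Computation of channel capacity and rate-distortion functions,''
{\it IEEE Trans. Inf. Theory}, vol. 18, no. 4, pp. 460--473, 1972.

\bibitem{Hayashi}
M. Hayashi, ``Bregman divergence based em algorithm and its application to classical
and quantum rate distortion theory,'' {\it IEEE Trans. Inf. Theory}, vol. 69, 2023;
arXiv:2201.02447. Statement numbers refer to the arXiv version.

\bibitem{AN}
S. Amari and H. Nagaoka, {\it Methods of Information Geometry}.
American Mathematical Society and Oxford University Press, 2000.

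\bibitem{CT}
I. Csisz\'ar and G. Tusn\'ady, ``Information geometry and alternating minimization
procedures,'' {\it Statistics and Decisions}, Supplement Issue 1, pp. 205--237, 1984.

\bibitem{Byrne}
C. L. Byrne, ``Alternating minimization as sequential unconstrained minimization:
A survey,'' {\it J. Optim. Theory Appl.}, vol. 156, pp. 554--566, 2013.

\bibitem{LA}
F. L\'eger and P.-C. Aubin-Frankowski, ``Gradient descent with a general cost,''
arXiv:2305.04917, 2023.

\bibitem{KKS}
F. Kunstner, R. Kumar, and M. Schmidt, ``Homeomorphic-invariance of EM: Non-asymptotic
convergence in KL divergence for exponential families via mirror descent,''
arXiv:2011.01170, 2020.

\bibitem{FFS}
O. Faust, H. Fawzi, and J. Saunderson, ``A Bregman divergence view on the
difference-of-convex algorithm,'' in {\it Proc. AISTATS}, PMLR vol. 206,
pp. 3427--3439, 2023.

\bibitem{HSF}
K. He, J. Saunderson, and H. Fawzi, ``A Bregman proximal perspective on classical and
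quantum Blahut-Arimoto algorithms,'' arXiv:2306.04492, 2023.

\bibitem{LH}
G. Liu and M. Hayashi, ``Conditions for global optimality in quantum Arimoto-Blahut
algorithms,'' arXiv:2609.09731, 2026.

\bibitem{Banerjee}
A. Banerjee, S. Merugu, I. S. Dhillon, and J. Ghosh, ``Clustering with Bregman
divergences,'' {\it J. Mach. Learn. Res.}, vol. 6, pp. 1705--1749, 2005.

\bibitem{ChenTeboulle}
G. Chen and M. Teboulle, ``Convergence analysis of a proximal-like minimization
algorithm using Bregman functions,'' {\it SIAM J. Optim.}, vol. 3, no. 3,
pp. 538--543, 1993.

\bibitem{DHW}
N. Datta, M.-H. Hsieh, and M. M. Wilde, ``Quantum rate distortion, reverse Shannon
theorems, and source-channel separation,'' {\it IEEE Trans. Inf. Theory}, vol. 59,
no. 1, pp. 615--630, 2013.

\bibitem{Lindblad}
G. Lindblad, ``Completely positive maps and entropy inequalities,''
{\it Commun. Math. Phys.}, vol. 40, pp. 147--151, 1975.
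\end{thebibliography}
\end{document}
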